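# Higher-Order OTOCs in Chaotic Quantum Maps: The Parity Law and Its Breakdown at Twice the Scrambling Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order out-of-time-ordered correlators (OTOCs) track how a chaotic quantum system loses memory after it has scrambled. Recent simulations of quantum maps indicate that their decay depends only on the parity of the order $k$: odd orders follow the leading Ruelle–Pollicott resonance and even orders follow its square. We derive this law in a solvable family of maps and show that it is a transient. The Floquet operator is a quantized map followed by a fixed random rotation inside small phase-space cells. Its OTOCs of all orders reduce to one pair of classical equations, which we solve asymptotically, with error bounds, for parity-symmetric multibaker maps. Between one and two scrambling times the parity law holds with explicit amplitudes. In particular, each odd-order OTOC approaches $k(\langle A^2\rangle\langle B^2\rangle)^{(k-1)/2}$ times the two-point function. Beyond twice the scrambling time the rate becomes $k$ times the classical one, although the evolution is unitary. The alternating free cumulants obey the same laws.

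## I. Introduction

A chaotic map separates nearby trajectories and also erases correlations. The out-of-time-ordered correlator (OTOC) detects both effects. Its early behavior reflects the Lyapunov exponent. After the scrambling time it relaxes as $\Lambda^{2t}$ [1], where $\Lambda$ is the modulus of the leading Ruelle–Pollicott resonance (RPR) [2].

Its higher-order versions, the $k$-OTOCs

$$F_k^{(d)}(t)=\frac1d\operatorname{Tr}\big[(A(t)B)^k\big],\tag{1}$$

are central to the free-probability description of thermalization [3]. Their decay is known analytically in a few circuits. Fritzsch and Claeys [4], and Fritzsch *et al.* [5], obtained twice the two-point rate for every $k\ge2$. Reference [4] also notes an exceptional single-qubit case with $k$ times that rate. Simulations of the kicked top [6] and the kicked Ising chain [7] show time scales that depend on $k$. Multiples of the scrambling time arise for higher-order correlators in holography [8] and in semiclassical encounter arguments [9].

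Gómez Brucks, García-Mata and Wisniacki [10] recently found a different pattern in simulations of three quantum maps. For parity-odd observables, odd orders decayed as $\Lambda^t$ and even orders as $\Lambda^{2t}$. We call this the *parity law*. The decay $\Lambda^{kt}$ appeared only when decoherence was added. To our knowledge the parity law has not been derived, and its odd part disagrees with the solvable circuits.

Here we prove it for a family of unitary quantum maps with an adjustable scrambling time $n$. We also compute its amplitudes and determine where it ends. Up to polynomial factors, which we obtain as well, the behavior for $k\ge2$ is the following.

| Time window | Odd $k$ | Even $k$ |
|---|---|---|
| $t\le n$ | classical value | classical value |
| $n<t\le 2n$ | $\Lambda^{t}$ | $\Lambda^{2(t-n)}$ |
| $t>2n$ | $\Lambda^{2n}\Lambda^{k(t-2n)}$ | $\Lambda^{2n}\Lambda^{k(t-2n)}$ |

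Our Floquet operators contain a static random rotation inside small phase-space cells. The sharp asymptotics are for multibaker maps. The underlying equations and a late-time bound hold for general maps with such a rotation, including the three of Ref. [10]. We prove nothing about the bare propagators simulated there.

Section II defines the models. Section III gives the equations for all $k$-OTOCs and a general bound. Sections IV and V treat the two decay regimes. Section VI covers free cumulants, finite dimension and an example, and Sec. VII concludes. The random-matrix part of the proof is in the appendices.

## II. Quantum maps with unitary coarse-graining

We write $\langle\cdot\rangle$ for the normalized trace of a matrix or the phase-space average of a function. Likewise, $\|\cdot\|$ is the operator norm or the supremum norm.

Let $M$ be an invertible, piecewise smooth, area-preserving map of the torus. A quantization consists of a unitary $U$ on $\mathbb C^d$ and a unital linear map $f\mapsto\hat f$ with $\|\hat f\|\le\|f\|$. For piecewise continuous functions we require, as $d\to\infty$,

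$$\hat f\hat g\simeq\widehat{fg},\qquad U^\dagger\hat fU\simeq\widehat{f\circ M},\qquad\langle\hat f\rangle\to\langle f\rangle.\tag{2}$$

Here $\simeq$ means that the difference $D$ satisfies $\langle D^\dagger D\rangle\to0$. These are the usual correspondence properties of quantized torus maps [11].

Divide the torus into $\mathcal N$ cells $c$ with piecewise smooth boundaries. Choose orthogonal projectors $\Pi_c\simeq\hat 1_c$ that sum to the identity. Their ranks are $N_c$, and $N=\min_cN_c$. The Floquet operator is

$$\mathcal U=WU,\qquad W=\bigoplus_cW_c,\tag{3}$$

where the $W_c$ are independent Haar unitaries of size $N_c$. They are drawn once and reused at every step. We take $A=\hat a$ and $B=\hat b$ with real $a,b$, and $A(t)=\mathcal U^{-t}A\,\mathcal U^t$.

The rotation $W$ transports nothing between cells, so the classical limit is still $M$ as the cells shrink. It is analogous to the small-angle scattering that Aleiner and Larkin used to model diffraction [12].

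### A. Multibaker maps

Let $T_{xy}$ be a primitive stochastic matrix on a finite set of symbols, with stationary distribution $\pi$. Divide the torus into vertical strips of widths $\pi_x$. Cut strip $x$ into vertical pieces of widths $\pi_xT_{xy}$, and map piece $(x,y)$ affinely onto a horizontal slab of strip $y$ with the same area. This is a multibaker map [13].

The symbols $x_j$ visited by an orbit form a stationary Markov chain. On functions of one symbol, the Koopman operator reduces to $T$ and the Perron–Frobenius operator to its adjoint $T^*$ in $L^2(\pi)$. The eigenvalues of $T$ are the RPRs seen by these functions.

A cell is defined by fixing $n$ consecutive symbols, starting with $x_{-\lfloor n/2\rfloor}$. Its diameter is exponentially small in $n$.

For rational $T$ there is an *exact quantization*, similar to those used for quantum graphs [14]. Give each set $c\cap M^{-1}c'$ a number of basis vectors equal to $d$ times its area. Represent functions that are constant on these sets by diagonal matrices. Let $U$ be any unitary that maps the span of $M^{-1}c$ onto the span of $c$, for all $c$. Every instance of Eq. (2) needed below is then an equality.

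We assume a parity symmetry, that is, an involution $x\mapsto\bar x$ with $T_{\bar x\bar y}=T_{xy}$. The observables $a$ and $b$ are odd functions of the symbol $x_0$. Let $\Lambda$ be the spectral radius of $T$ on odd functions. We assume that $\Lambda>0$ and that the eigenvalues of this modulus have no Jordan blocks. Then $\Lambda<1$, and

$$\|T^lf\|+\|T^{*l}f\|\le C\Lambda^l\|f\|\qquad\text{for odd } f.\tag{4}$$

Below, $C$, $c_0>0$ and $\epsilon<1$ denote constants that may change from line to line. They do not depend on $n$ or $t$. Constants implied by $O(\cdot)$ may also depend on $k$.

## III. Classical equations for OTOCs of all orders

Let $E_j$ be the operator that averages a function over each set $M^{-j}c$. For a small complex parameter $\zeta$, consider functions $\alpha_j=E_j\alpha_j$ and $\beta_j=E_j\beta_j$, $1\le j\le t$, satisfying

$$E_j\!\left[\frac{\alpha_{j+1}-\alpha_j}{\Gamma_j}\right]=0,\qquad E_j\!\left[\frac{\beta_{j-1}-\beta_j}{\Gamma_{j-1}}\right]=0.\tag{5}$$

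Here $\Gamma_j=1-\beta_j\alpha_{j+1}$, and the boundary values are $\beta_0=\zeta b$ and $\alpha_{t+1}=\zeta\,a\circ M^t$. Put $\Delta_j=1-\alpha_j\beta_j$. Multiplying the two equations by $\beta_j$ and $\alpha_j$, respectively, gives $E_j\Gamma_j^{-1}=\Delta_j^{-1}=E_j\Gamma_{j-1}^{-1}$. Hence $\langle\Gamma_j^{-1}\rangle$ does not depend on $j$.

**Proposition.** *For any map and partition, $F_k^{(d)}(t)$ converges in mean as $d\to\infty$ to a nonrandom number $F_k(t)$, given by*

$$\psi(\zeta)\equiv\sum_{k\ge1}\zeta^{2k}F_k(t)=\langle\Gamma_j^{-1}\rangle-1=\langle\Delta_j^{-1}\rangle-1.\tag{6}$$

*For the exact quantization,*

$$\mathbb E\,\big|F_k^{(d)}(t)-F_k(t)\big|\le(Ct)^{2k+5}\,\frac{\sqrt{\ln2\mathcal N}}{N}.\tag{7}$$

The proof is in Appendix A. Equations (5) are a chain of subordination relations for free multiplicative convolution [15], and they are closely related to the current conservation rules of quantum circuit theory [16]. They are our tool for obtaining the decay laws.

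### A. The scrambling time

For a multibaker map, shift the index so that $E_j$ conditions on the window $(x_j,\dots,x_{j+n-1})$. For $j\le0$ this window contains $x_0$, and Eq. (5) gives $\beta_j=\zeta b(x_0)$. For $j>t-n$ it contains $x_t$, and $\alpha_j=\zeta a(x_t)$.

If $t\le n$, some $\Gamma_j$ therefore equals $1-\zeta^2a(x_t)b(x_0)$. Thus $F_k(t)=\langle a(x_t)^kb(x_0)^k\rangle$ is exactly classical, which identifies $n$ as the scrambling time.

For $t>n$ we define

$$r=t-n,\qquad s=\max(t-2n,0).$$

The equations with $1\le j\le r$ then close, with $\beta_0=\zeta b$ and $\alpha_{r+1}=\zeta\,a\circ M^t$. For a general map we use the same notation with $n=0$.

### B. Iteration

Let $\mathrm{Cov}_j$ and $\mathrm{Var}_j$ denote the covariance and variance under $E_j$, without complex conjugation. Equations (5) are equivalent to $\alpha_j=E_j\alpha_{j+1}+\Phi_j$ and $\beta_j=E_j\beta_{j-1}+\Psi_j$, where

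$$\begin{aligned}
\Phi_j&=\frac{\mathrm{Cov}_j(\alpha_{j+1},\Gamma_j^{-1})}{E_j\Gamma_j^{-1}}=\beta_j\mathrm{Var}_j\alpha_{j+1}+O(\|\beta_j\|^2\|\alpha_{j+1}\|^3),\\
\Psi_j&=\frac{\mathrm{Cov}_j(\beta_{j-1},\Gamma_{j-1}^{-1})}{E_j\Gamma_{j-1}^{-1}}=\alpha_j\mathrm{Var}_j\beta_{j-1}+O(\|\alpha_j\|^2\|\beta_{j-1}\|^3).
\end{aligned}\tag{8}$$

Put $a_j=E_j\cdots E_r(a\circ M^t)$ and $b_j=E_j\cdots E_1b$. Iterating gives

$$\alpha_j=\zeta a_j+\sum_{i=j}^rE_j\cdots E_i\Phi_i,\qquad\beta_j=\zeta b_j+\sum_{i=1}^jE_j\cdots E_i\Psi_i.\tag{9}$$

The nonlinear terms are at least cubic. There is therefore a unique solution in power series that vanishes at $\zeta=0$, and this is the solution meant in Eq. (6). Evaluating Eq. (6) at $j=0$ gives $F_1=\langle ba_1\rangle$ and

$$\psi=\zeta^2F_1+\zeta\sum_{j=1}^r\langle b_j\Phi_j\rangle+\langle\beta_0^2\alpha_1^2/\Gamma_0\rangle.\tag{10}$$

For a multibaker map, the Markov property replaces $E_j\cdots E_i$ by $E_j$ in Eq. (9). It also gives

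$$a_j=(T^{r+1-j}a)(x_{j+n-1}),\qquad b_j=(T^{*j}b)(x_j),\qquad F_1=\langle b\,T^ta\rangle.$$

If $f=E_if$ and $i\ge j+n$, then

$$E_jf=(T^{i-j-n+1}\tilde f)(x_{j+n-1}),\tag{11}$$

where $\tilde f(x)$ is the mean of $f$ given $x_i=x$. For $i\le j-n$ the mirror formula holds with $T^*$. By Eq. (4), for odd $f$,

$$\|a_j\|\le C\Lambda^{r-j},\quad\|b_j\|\le C\Lambda^j,\quad\|E_j\cdots E_if\|\le C\Lambda^{\max(|i-j|-n,\,0)}\|f\|.\tag{12}$$

### C. A bound for all orders and times

Let $\omega=(1+s)\Lambda^s$. Consider sequences of odd functions with $\|\alpha_j\|\le R\Lambda^{r-j}$ and $\|\beta_j\|\le R\Lambda^j$, where $R=C|\zeta|$. If $\omega R^2$ is small, so are all products $\beta_j\alpha_{j+1}$, because $\Lambda^r\le\omega$. The functions $\Phi_i,\Psi_i$ are then odd, and

$$\|\Phi_i\|\le CR^3\Lambda^{2r-i},\qquad\|\Psi_i\|\le CR^3\Lambda^{r+i}.\tag{13}$$

By Eq. (12), the first sum in Eq. (9) is at most

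$$CR^3\Lambda^{r-j}\sum_{l=0}^{r}\Lambda^{r-\min(l,n)}\le C\omega R^3\Lambda^{r-j}.$$

The second sum is treated in the same way. Applied to differences, the same estimates give a Lipschitz constant $C\omega R^2$ in these weighted norms.

Equation (9) is thus a contraction for $|\zeta|^2\omega\le c_0$. Its solution is analytic in $\zeta$ and satisfies

$$\|\alpha_j\|\le C|\zeta|\Lambda^{r-j},\qquad\|\beta_j\|\le C|\zeta|\Lambda^j.\tag{14}$$

Equation (10) now gives $|\psi-\zeta^2F_1|\le C|\zeta|^4r\Lambda^{2r}$. Cauchy's inequality yields

$$|F_k(t)|\le C^k\,r\,\Lambda^{2r}\big[(1+s)\Lambda^s\big]^{k-2},\qquad k\ge2.\tag{15}$$

The argument has two further consequences.

First, take any map that commutes with $(q,p)\mapsto(-q,-p)$, a symmetric partition, and odd observables. This includes the maps and observables of Ref. [10]. Let $\Lambda<1$ exceed the spectral radius, on odd functions, of the matrix of transition probabilities between cells. Then Eq. (12) holds with $n=0$ and a constant that depends on the partition. Hence $|F_k(t)|\le C^kt^{k-1}\Lambda^{kt}$.

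Second, suppose that there is no symmetry, that $a$ and $b$ have zero mean, and that $\Lambda<1$ exceeds the modulus of every nontrivial eigenvalue of $T$. In place of the last estimate in Eq. (12) we can use $\|E_j\cdots E_if\|\le\|f\|$. The argument then works with $\omega=1$ and gives $|F_k|\le C^kr\Lambda^{2r}$, the counterpart of the circuit result [4].

## IV. Decay between one and two scrambling times

From here on $M$ is a multibaker map. The amplitudes involve the nonincreasing classical sequences

$$S^a_l=\langle(T^la)^2\rangle,\qquad S^b_l=\langle(T^{*l}b)^2\rangle.$$

Define

$$\Sigma_m^{ab}=(S^b_0)^mS^a_r+\sum_{l=1}^r(S^b_l)^m\,\big(S^a_{r-l}-S^a_{r-l+1}\big),$$

and define $\Sigma_m^{ba}$ by exchanging the two sequences.

**Theorem 1 (parity law).** *Let $n<t\le2n$. For odd orders,*

$$F_{2m+1}(t)=(2m+1)\big(\langle a^2\rangle\langle b^2\rangle\big)^mF_1(t)+O(\Lambda^t\epsilon^r).\tag{16}$$

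*For even orders, $F_2(t)=\Sigma_1^{ab}+O(\Lambda^{2r}\epsilon^r)$, and for $m\ge2$*

$$F_{2m}(t)=m\Big[\langle a^2\rangle^{m-1}\Sigma_m^{ab}+\langle b^2\rangle^{m-1}\Sigma_m^{ba}\Big]+O(\Lambda^{2r}\epsilon^r).\tag{17}$$

All terms in $\Sigma_m^{ab}$ are nonnegative. If $a$ and $b$ overlap the leading odd eigenspaces, then $S_l^a$ and $S_l^b$ are comparable to $\Lambda^{2l}$. For large $r$, $F_2$ is then comparable to $r\Lambda^{2r}$ and every higher even order to $\Lambda^{2r}$. The leading resonance may be complex.

The mechanism can be described informally. Before time $2n$, the operators $A(t)$ and $B$ both commute with the symbols in the middle of the orbit. Given those symbols they are nearly free, with means of size $\Lambda^r$. In the dominant terms, two opposite letters of the cyclic word $(A(t)B)^k$ are replaced by their means and the other letters are paired. For even $k$ the opposite letters are equal, which gives a squared mean. For odd $k$ they differ, and the product of their means averages to $F_1(t)$. The proof has three steps.

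### A. Conditioning on the middle symbols

Since $r\le n$, every window with $1\le j\le r$ contains $x_r,\dots,x_n$. Given these symbols, the *left* variables $x_0,\dots,x_{r-1}$ and the *right* variables $x_{n+1},\dots,x_t$ are independent. Their laws depend only on $x=x_r$ and $y=x_n$, respectively.

We can therefore pose Eqs. (5) for each pair $(x,y)$, with a chain run backward from $x$ and an independent chain run forward from $y$. Let $\psi_{xy}=\sum_k\zeta^{2k}G_k(x,y)$ be the resulting generating function. Then

$$F_k(t)=\sum_{x,y}\pi_x\,(T^{n-r})_{xy}\,G_k(x,y).\tag{18}$$

Reflecting only the left chain sends $x$ to $\bar x$ and $b$ to $-b$. Equations (5) and (6) are invariant under $(\alpha,\beta)\mapsto(i\alpha,-i\beta)$, so this sign change is equivalent to $\zeta\mapsto i\zeta$. Hence

$$G_k(\bar x,y)=(-1)^kG_k(x,y).\tag{19}$$

The bounds (13) and (14) hold for each pair $(x,y)$ when $|\zeta|\le c_0$, since the argument with $\omega=1$ does not use oddness of $\alpha_j$ and $\beta_j$. We write $\langle\cdot\rangle_{xy}$ for the conditional average.

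### B. Linearization at the midpoint

Let $h=\lceil r/2\rceil$, $v_j^a=\mathrm{Var}_ja_{j+1}$ and $v_j^b=\mathrm{Var}_jb_{j-1}$. The function $v^a_j$ depends on $x_{j+n-1}$ and is $O(\Lambda^{2(r-j)})$. The function $v_j^b$ depends on $x_j$ and is $O(\Lambda^{2j})$. On functions $f=E_hf$ define

$$\mathcal Af=\sum_{j=h}^rE_h[v_j^aE_jf],\qquad\mathcal Bf=\sum_{j=1}^hE_h[v_j^bE_jf].$$

Both operators are symmetric and uniformly bounded in the supremum norm. We have $E_jb_h=b_j$ for $j\ge h$ and $E_ja_h=a_j$ for $j\le h$. Therefore $\mathcal Ab_h$ and $\mathcal Ba_h$ are $O(\Lambda^r)$.

By Eq. (13), the corrections $\xi_j=\alpha_j-\zeta a_j$ and $\eta_j=\beta_j-\zeta b_j$ are $O(\Lambda^r)$. The same equation gives $\beta_j=E_j\beta_h+O(\Lambda^{3r/2})$ for $j\ge h$. Inserting both facts in Eq. (8), we find for $j\ge h$

$$\Phi_j=\zeta^2v_j^aE_j\beta_h+O\big(\Lambda^{2r}+\Lambda^{2(r-j)+3r/2}\big).$$

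Now use $\xi_h=\sum_{j\ge h}E_h\Phi_j$ and $\langle b_h\xi_h\rangle_{xy}=\sum_{j\ge h}\langle b_j\Phi_j\rangle_{xy}$. This gives

$$\xi_h=\zeta^2\mathcal A\beta_h+O(\Lambda^{3r/2}),\qquad\langle b_h\xi_h\rangle_{xy}=\zeta^2\langle\beta_h\,\mathcal Ab_h\rangle_{xy}+O(\Lambda^{5r/2}).\tag{20}$$

The mirror relations hold for $\eta_h$.

For small $c_0$, the pair $(\alpha_h,\beta_h)$ thus lies within $O(\Lambda^{3r/2})$ of the solution of the linear system

$$\tilde\alpha=\zeta a_h+\zeta^2\mathcal A\tilde\beta,\qquad\tilde\beta=\zeta b_h+\zeta^2\mathcal B\tilde\alpha.$$

Write $\alpha_h\beta_h=\zeta^2a_hb_h+\zeta b_h\xi_h+\zeta a_h\eta_h+\xi_h\eta_h$. By Eq. (20), the average of each term changes by $O(\Lambda^{5r/2})$ when we pass to $(\tilde\alpha,\tilde\beta)$. Equation (6) at $j=h$ becomes

$$\psi_{xy}=\langle\tilde\alpha\tilde\beta\rangle_{xy}+\zeta^4\langle a_h^2b_h^2\rangle_{xy}+O(\Lambda^{5r/2}).$$

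We insert $\tilde\alpha=\zeta a_h+\zeta^3\mathcal Ab_h+\zeta^5\mathcal{AB}a_h+\cdots$ and the corresponding series for $\tilde\beta$. Their product has $k$ terms of order $\zeta^{2k}$. By Cauchy's inequality, for $k\ge3$ and up to $O(\Lambda^{5r/2})$,

$$\begin{aligned}
G_{2m+1}&=(2m+1)\,\langle b_h(\mathcal{AB})^ma_h\rangle_{xy},\\
G_{2m}&=m\,\langle a_h\mathcal B(\mathcal{AB})^{m-1}a_h\rangle_{xy}+m\,\langle b_h\mathcal A(\mathcal{BA})^{m-1}b_h\rangle_{xy}.
\end{aligned}\tag{21}$$

### C. The amplitudes

Since $T$ is primitive, there is $\theta<1$ such that

$$\begin{aligned}
E_hv_j^a&=S^a_{r-j}-S^a_{r-j+1}+O(\Lambda^{2(r-j)}\theta^{j-h}),&&j\ge h,\\
E_hv_j^b&=S^b_{j-1}-S^b_j+O(\Lambda^{2j}\theta^{h-j}),&&j\le h.
\end{aligned}$$

Define

$$\mathcal A_0=\sum_{j=h}^r(S^a_{r-j}-S^a_{r-j+1})E_j,\qquad\mathcal B_0=\sum_{j=1}^h(S^b_{j-1}-S^b_j)E_j.$$

Suppose that $f=E_hf$ depends only on right variables. Then $E_jf=f$ for $j\ge h$. For $j\le h$, $E_jf$ again depends only on right variables and is fixed by $E_h$. Consequently

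$$\mathcal Af=\langle a^2\rangle f+O(\epsilon^r\|f\|),\qquad\mathcal Bf=\mathcal B_0f+O(\epsilon^r\|f\|).$$

For $f=a_h$, the bound on $a_j$ improves the second relation to $\mathcal Ba_h=\mathcal B_0a_h+O(\Lambda^r\epsilon^r)$. Repeated application gives

$$(\mathcal{BA})^{m-1}\mathcal Ba_h=\langle a^2\rangle^{m-1}\mathcal B_0^ma_h+O(\Lambda^r\epsilon^r).\tag{22}$$

The main term is $O(\Lambda^r)$ and depends only on right variables. In the same way, $\mathcal Ab_h=\mathcal A_0b_h+O(\Lambda^r\epsilon^r)$, and $\mathcal A_0b_h$ depends only on left variables.

*Odd orders.* Pair Eq. (22) with $\mathcal Ab_h$. The average of the main terms factorizes by independence. The weights in $\mathcal A_0$ and $\mathcal B_0$ sum to $\langle a^2\rangle$ and $\langle b^2\rangle$, up to $O(\Lambda^r)$. Hence

$$G_{2m+1}(x,y)=(2m+1)\big(\langle a^2\rangle\langle b^2\rangle\big)^m\,(T^{*r}b)(x)\,(T^ra)(y)+H(x,y),$$

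with $\|H\|=O(\Lambda^{2r}\epsilon^r)$. In Eq. (18) the first term gives the main term of Eq. (16). By Eq. (19), $H$ is odd in $x$. Its contribution is therefore

$$\sum_y\pi_y\big[T^{*(n-r)}H(\cdot,y)\big](y)=O(\Lambda^{n-r}\|H\|)=O(\Lambda^t\epsilon^r).$$

This proves Eq. (16).

*Even orders with $m\ge2$.* Move the leftmost $\mathcal B$ in Eq. (21) onto $a_h$ by symmetry, and apply Eq. (22) to the rest. The first average in $G_{2m}$ becomes

$$\langle a^2\rangle^{m-1}\langle a_h\mathcal B_0^ma_h\rangle_{xy}+O(\Lambda^{2r}\epsilon^r).$$

The terms of $a_h=a_1+\sum_{l=1}^{h-1}(a_{l+1}-a_l)$ are orthogonal eigenfunctions of $\mathcal B_0$. Their eigenvalues are $S_0^b-S_h^b$ and $S_l^b-S_h^b$. After the average (18), their squared norms are $S^a_r$ and $S^a_{r-l}-S^a_{r-l+1}$.

Dropping $S_h^b$ and extending the sum to $l=r$ costs $O(r\Lambda^{3r})$ and produces $\Sigma_m^{ab}$. The second average is the mirror image of the first. This proves Eq. (17).

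*Order two.* Equation (10) gives exactly

$$F_2=\langle b^2a_1^2\rangle+\sum_{j=1}^r\langle b_j^2v_j^a\rangle.$$

In each term the two factors depend on symbols at least $n-1$ steps apart. Factorizing the averages gives $\Sigma_1^{ab}+O(r\theta^n\Lambda^{2r})$. Since $r\le n$, the proof of Theorem 1 is complete.

## V. Decay beyond two scrambling times

For $t>2n$ the block of middle symbols is empty. Equation (15) already shows that the parity law cannot continue for any $k\ge3$, because it reads

$$|F_k(t)|\le C^kr(1+s)^{k-2}\Lambda^{2n+ks}.$$

We now show that this rate is attained.

Assume that a single simple eigenvalue $\lambda$ has modulus $\Lambda$ on odd functions, so that $\lambda$ is real. Let $T\varphi=\lambda\varphi$ and $T^*\chi=\lambda\chi$, with $\varphi,\chi$ real and odd and $\langle\chi\varphi\rangle=1$. Define

$$c_a=\langle\chi a\rangle,\qquad c_b=\langle\varphi b\rangle,\qquad g=(1-\lambda^2)\langle\varphi^2\rangle\langle\chi^2\rangle.$$

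For $\varrho\ge1$ and small $z$, let $\mu$ and $\nu$ solve the delay equations

$$\mu(\tau)=1+z\int_{\tau+1}^{\varrho}\mu^2\nu,\qquad\nu(\tau)=1+z\int_0^{\tau-1}\mu\nu^2,\qquad0\le\tau\le\varrho.\tag{23}$$

An integral is zero when its lower limit exceeds its upper limit. Define $p_k(\varrho)$ by

$$\int_0^\varrho\mu^2\nu=\sum_{k\ge2}p_k(\varrho)\,z^{k-2}.$$

These functions do not depend on the map. For example, $p_2=\varrho$ and $p_3=\tfrac32(\varrho-1)^2$.

Iteration shows that all Taylor coefficients of $\mu$ and $\nu$ in $z$ are nonnegative. By induction they are positive on $[0,\varrho-1)$ and $(1,\varrho]$, respectively. Thus $p_k(\varrho)>0$ for $\varrho>1$.

**Theorem 2 (rate proportional to the order).** *Fix $K>2$ and $k\ge2$. Uniformly for $2n\le t\le Kn$,*

$$F_k(t)=(gn)^{k-1}\lambda^{2n+k(t-2n)}\Big[(c_ac_b)^k\,p_k\!\left(\tfrac tn-1\right)+O(1/n)\Big].\tag{24}$$

To prove this, set $\tilde z=gn\lambda^s\zeta^2$ and take $|\tilde z|\le c_0$. Constants may now depend on $K$. Since $1+s\le Kn$, the bounds of Sec. III C apply. Define the scalar amplitudes

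$$\begin{aligned}
\mu_j&=c_a+\zeta^{-1}\sum_{i=j+n}^r\lambda^{i-n-r}\langle\chi(x_i)\Phi_i\rangle,\\
\nu_j&=c_b+\zeta^{-1}\sum_{i=1}^{j-n}\lambda^{1-i-n}\langle\varphi(x_{i+n-1})\Psi_i\rangle.
\end{aligned}\tag{25}$$

By Eq. (13), each index $i$ contributes $O(|\tilde z|/n)$. The amplitudes are therefore bounded, and they change by $O(1/n)$ in one step.

Consider the sum for $\alpha_j$ in Eq. (9). The terms with $i<j+n$ add up to

$$O(|\zeta|^3\Lambda^{2r-j-n})=O(|\zeta|\Lambda^{r-j}/n).$$

For the other terms we use Eq. (11) together with

$$T^lf=\lambda^l\langle\chi f\rangle\varphi+O(\Lambda^l\epsilon^l\|f\|)\qquad\text{for odd }f.$$

The remainders form a geometric series, whose sum is again $O(|\zeta|\Lambda^{r-j}/n)$. We expand $a_j$ in the same way and treat $\beta_j$ symmetrically. The result is

$$\alpha_j=\zeta\lambda^{r+1-j}\big[\mu_j\varphi(x_{j+n-1})+O(e_j)\big],\qquad\beta_j=\zeta\lambda^j\big[\nu_j\chi(x_j)+O(e_j)\big].\tag{26}$$

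Here $e_j=n^{-1}+\epsilon^j+\epsilon^{r-j}$, so that $\sum_je_j=O(1)$.

Now insert Eq. (26) in Eq. (8). The higher-order terms have relative size $O(|\zeta|^2\Lambda^r)=O(\Lambda^n)$. The variance $\mathrm{Var}_i\,\varphi(x_{i+n})$ depends only on $x_{i+n-1}$, and its mean is $(1-\lambda^2)\langle\varphi^2\rangle$. It decorrelates from $\chi(x_i)^2$ up to $O(\theta^n)$. This and the mirror argument give

$$\begin{aligned}
\langle\chi(x_i)\Phi_i\rangle&=\zeta^3\lambda^{2r-i}\big[g\mu_i^2\nu_i+O(e_i)\big],\\
\langle\varphi(x_{i+n-1})\Psi_i\rangle&=\zeta^3\lambda^{r+i-1}\big[g\mu_i\nu_i^2+O(e_i)\big].
\end{aligned}\tag{27}$$

Equation (25) then closes:

$$\mu_j=c_a+\frac{\tilde z}{n}\sum_{i=j+n}^r\mu_i^2\nu_i+O(1/n),\qquad\nu_j=c_b+\frac{\tilde z}{n}\sum_{i=1}^{j-n}\mu_i\nu_i^2+O(1/n).$$

Take the solution of Eq. (23) with $z=c_ac_b\tilde z$ and $\varrho=r/n$. It is Lipschitz, so $c_a\mu(j/n)$ and $c_b\nu(j/n)$ satisfy the same discrete equations up to $O(1/n)$. These equations are a contraction for small $c_0$. Hence

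$$\mu_j=c_a\mu(j/n)+O(1/n),\qquad\nu_j=c_b\nu(j/n)+O(1/n).$$

Finally, $b_i=\lambda^i[c_b\chi(x_i)+O(\epsilon^i)]$. Equations (10) and (27) therefore give

$$\psi-\zeta^2F_1=\zeta^4\lambda^{2r}gn\left[c_a^2c_b^2\int_0^\varrho\mu^2\nu+O(1/n)\right].$$

Apply Cauchy's formula on $|\tilde z|=c_0$ and use $2r+(k-2)s=2n+ks$. This yields Eq. (24).

## VI. Free cumulants and finite systems

### A. Free cumulants

Let $\kappa_{2k}$ be the free cumulant of the alternating sequence $(A(t),B,\dots,A(t),B)$ in the limit $d\to\infty$. Appendix A shows that all mixed moments converge and that those of odd degree vanish.

The moment–cumulant relation then contains only noncrossing partitions with even blocks. Each such block alternates between $A(t)$ and $B$, because its gaps are unions of even blocks. Inverting the relation shows that $\kappa_{2k}-F_k$ is a linear combination of products

$$F_{k_1}\cdots F_{k_p},\qquad p\ge2,\qquad\sum_ik_i=k.$$

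For $n<t\le2n$, each product is $O(r^2\Lambda^{4r})$. When $k$ is odd, the product contains an odd order and is $O(r\Lambda^{t+2r})$. For $2n\le t\le Kn$, each product is $O(n^{k-2}\Lambda^{4n+ks})$. All these terms lie within the errors already stated, so Theorems 1 and 2 also hold with $\kappa_{2k}$ in place of $F_k$. For these maps, this proves the dominance of a single cumulant that was observed in Ref. [10].

### B. Finite dimension

The limit $d\to\infty$ need not be taken first. In the exact quantization, fix $k$ and $K$, and choose

$$N\ge\Lambda^{-\gamma n},\qquad\gamma>2+k(K-2).$$

We have $\ln\mathcal N=O(n)$. By Eq. (7) and Markov's inequality, with probability tending to one as $n\to\infty$, the error $|F_k^{(d)}-F_k|$ is exponentially smaller than $\Lambda^{[2+k(K-2)]n}$ for all $t\le Kn$. This is the smallest exponential scale in the main terms of the two theorems. The decay laws therefore hold for a single typical Floquet operator, with a scrambling time proportional to $\ln d$.

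### C. An example

Take symbols $x\in\mathbb Z_L$ with $L\ge5$, and let $T_{xy}=1/3$ for $y-x\in\{0,\pm1\}$. Let $a=b=\sin(2\pi x/L)$, a staircase version of $\sin2\pi q$. This is the leading odd eigenfunction, with

$$\lambda=\tfrac13\big[1+2\cos(2\pi/L)\big].$$

For $1\ll t-n\le n$, Theorem 1 gives

$$F_k\approx\frac{k}{2^k}\lambda^t\quad(k\text{ odd}),\qquad F_k\approx\frac{k}{2^k}\,\frac{1-\lambda^k}{1-\lambda^{k-2}}\,\lambda^{2(t-n)}\quad(k\ge4\text{ even}).$$

For fixed $t/n>2$ and large $n$, Theorem 2 gives, for instance,

$$F_3\approx\tfrac{3}{16}(1-\lambda^2)^2(t-2n)^2\lambda^{3t-4n}.$$

Here $d=L\,3^{n-1}N$, and the Ehrenfest time is $t_E=\ln d/\ln3$. With $N$ of order $\lambda^{-\gamma n}$, the ratio $n/t_E$ tends to $(1+\gamma|\ln\lambda|/\ln3)^{-1}$. This ratio is arbitrarily close to one for large $L$.

## VII. Conclusions

For multibaker maps with unitary coarse-graining, we have derived the parity law of Ref. [10] at every order, together with its amplitudes. It holds as long as $A(t)$ and $B$ share classical information about the middle of the orbit. That information is lost at twice the scrambling time, when all orders have the same exponential size $\Lambda^{2n}$. From then on the $k$-OTOC decays as $\Lambda^{kt}$, with no decoherence.

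This suggests why the solvable circuits [4,5] show no parity law: they have no long scrambling time during which it could develop.

We conjecture that the same picture holds for bare quantum maps, with $n$ replaced by the Ehrenfest time. For the operators of Ref. [10], Eq. (16) would give the parameter-free ratios

$$F_3/F_1=3/4,\qquad F_5/F_1=5/16,\qquad F_7/F_1=7/64.$$

A heuristic estimate indicates why the second regime would be hard to see in those simulations. At time $2t_E$ the signal is of order $d^{-2|\ln\Lambda|/\lambda_L}$, where $\lambda_L$ is the Lyapunov exponent. For their standard map, $\Lambda\approx0.57$ and $\lambda_L\approx\ln(11.87/2)$. At $d=5000$ this signal is only about twenty times the plateau $1/d$.

## Appendix A: Derivation of the classical equations

The argument adapts Haagerup's method of centered resolvents [17] to a chain. We first treat the exact quantization, with $\|a\|,\|b\|\le1$ and the original indices $1\le j\le t$.

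Represent a function at *level* $j$ by the matrix

$$[f]_j=\mathcal U^{-j}\,\widehat{f\circ M^{-j}}\;\mathcal U^j.$$

Each level preserves products and averages. Since $W$ commutes with functions that are constant on cells, $[f]_j=[f]_{j-1}$ whenever $f=E_jf$. Thus $\alpha_j$ and $\beta_j$ define matrices that belong to both levels $j-1$ and $j$. In particular, $\alpha_j,\beta_j,\alpha_{j+1},\beta_{j+1}$ commute. We use the same letters for the functions and their matrices.

At level $j$ define

$$u_j=\frac{\alpha_{j+1}-\alpha_j}{\Gamma_j},\qquad w_j=\frac{\beta_j-\beta_{j+1}}{\Gamma_j}.$$

Equations (5) state that $E_ju_j=0$ and $E_{j+1}w_j=0$.

Put $Z=\zeta A(t)$, $Y_j=1-\beta_jZ$ and $R_j=(Z-\alpha_j)Y_j^{-1}$. Then $R_t=u_t$, and

$$1+\beta_jR_j=\Delta_jY_j^{-1},\qquad\alpha_j+R_j=\Delta_jZY_j^{-1}.$$

Using these relations at index $j+1$, we obtain

$$\begin{aligned}
Y_jY_{j+1}^{-1}&=\Delta_{j+1}^{-1}\Gamma_j(1-w_jR_{j+1}),\\
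(Z-\alpha_j)Y_{j+1}^{-1}&=\Delta_{j+1}^{-1}\big[\Gamma_ju_j+(1-\alpha_j\beta_{j+1})R_{j+1}\big].
\end{aligned}$$

Multiply the second line on the right by the inverse of the first. The identity $\Gamma_ju_jw_j+1-\alpha_j\beta_{j+1}=\Delta_j\Delta_{j+1}/\Gamma_j$ gives

$$R_j=u_j+\frac{\Delta_j}{\Gamma_j}\,R_{j+1}(1-w_jR_{j+1})^{-1}\,\frac{\Delta_{j+1}}{\Gamma_j}.\tag{A1}$$

At $j=0$, the first line and the identity $\beta_1+w_0=\beta_0\Delta_1/\Gamma_0$ give

$$\big(1-\zeta^2BA(t)\big)^{-1}=\frac1{\Gamma_0}+\frac{\beta_0}{\Gamma_0}\,R_1(1-w_0R_1)^{-1}\,\frac{\Delta_1}{\Gamma_0}.\tag{A2}$$

The trace of the first term gives Eq. (6). It remains to bound the trace of the second.

Expand the geometric series and iterate Eq. (A1). Each resulting term is a product along a closed nearest-neighbor walk on the levels $0,\dots,t$. Every local maximum carries some $u_j$, and every interior local minimum carries some $w_j$. An upward step contributes $U^\dagger W^\dagger$ and a downward step contributes $WU$.

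A maximum therefore appears as $W^\dagger yW$ with $y=\widehat{u_j\circ M^{-j}}$. A minimum appears as $WyW^\dagger$ with $y=U\,\widehat{w_j\circ M^{-j}}\,U^\dagger$. In both cases Eqs. (5) give $\operatorname{Tr}(\Pi_cy)=0$ for every cell. Each term is thus a multiple of a reduced word, as defined in Appendix B.

For $|\zeta|\le c_0/t$, Eq. (9) with $r=t$ is a contraction in the unweighted supremum norm, and $\|\alpha_j\|,\|\beta_j\|\le2|\zeta|$. Let $\sigma_j$ be the sum, over all terms of $R_j$, of the products of the norms of their factors. Equation (A1) gives

$$\sigma_j\le5|\zeta|+\frac{(1+C|\zeta|^2)\,\sigma_{j+1}}{1-5|\zeta|\sigma_{j+1}},\qquad\sigma_t\le5|\zeta|.$$

Hence $\sigma_j\le1$ for small $c_0$, and the total weight of the terms in Eq. (A2) is bounded by a constant.

A walk with $p$ maxima has at most $2pt$ steps, and its term is of order $\zeta^{2p}$. Only walks with $p\le k$ affect the $k$-OTOC. Applying Eq. (B1) to these walks, and Cauchy's formula on $|\zeta|=c_0/t$, proves Eq. (7).

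For a general quantization, each order in $\zeta$ involves finitely many products of bounded matrices. The identities above then hold up to $\simeq$. The normalized block traces of the factors at the turning points tend to zero and can be subtracted. Since $N\to\infty$ with $d$, Eq. (B1) again gives Eq. (6).

Finally, any monomial in $A(t)$ and $B$ is a product along a closed walk. Split the factor at a turning point into its cell average and a remainder. The first part shortens the walk, and the second is centered. By induction and Eq. (B1), the trace converges to a number fixed by the classical data. Parity preserves these data except for the signs of $a$ and $b$. Moments of odd degree therefore vanish.

## Appendix B: Traces of reduced words

Consider a word

$$X=y_0W^{e_1}y_1\cdots W^{e_m}y_m,\qquad m\ge1,\quad e_i=\pm1,$$

where the $y_i$ are deterministic and $\|y_i\|\le1$. Let $\mathrm{tr}_cX=\operatorname{Tr}(\Pi_cX)/N_c$. We call $X$ *reduced* if $\mathrm{tr}_cy_i=0$ for all $c$ whenever $0<i<m$ and $e_i\ne e_{i+1}$. We show that

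$$\mathbb E\max_c|\mathrm{tr}_cX|\le Cm^5\varepsilon_N,\qquad\varepsilon_N=\frac{\sqrt{\ln2\mathcal N}}{N}.\tag{B1}$$

The same bound follows for $\langle X\rangle$. Without a rate, this is a consequence of asymptotic freeness with amalgamation [18].

We use the concentration theorem of Meckes and Meckes [19]. Consider a real function of independent Haar unitaries of sizes at least $N$, and suppose that it is $\ell$-Lipschitz for the Hilbert–Schmidt norm of their direct sum. The probability that it exceeds its mean by $x$ is then at most $\exp(-c_0Nx^2/\ell^2)$, with a universal $c_0$.

The function $\mathrm{tr}_cX$ has $\ell\le m/\sqrt N$. A union bound over the cells gives

$$\mathbb E\max_c|\mathrm{tr}_cX-\mathbb E\,\mathrm{tr}_cX|\le Cm\varepsilon_N.\tag{B2}$$

Let $\delta_m$ be the supremum of $|\mathbb E\,\mathrm{tr}_cX|$ over all cells and all reduced words of length at most $m$, with $\delta_0=0$. Since $W$ and $W^\dagger$ have the same law, we may take $e_1=1$. Write $X=y_0Q$.

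For each $i$, factor $Q=Q_i'Q_i''$. The cut is just before $W^{e_i}$ if $e_i=1$, and just after it if $e_i=-1$. Differentiating the left invariance of Haar measure gives

$$\sum_ie_i\,\mathbb E[Q_i'HQ_i'']=0$$

for every block-diagonal $H$.

Take $H=|l\rangle\langle l'|$ with $l,l'$ in the block $c'$, and multiply on the left by $|l'\rangle\langle l|/N_{c'}$. Sum over $l$, $l'$ and $c'$. The term $i=1$ reproduces $\mathbb EQ$, and we obtain

$$\mathbb E\,\mathrm{tr}_cX=-\sum_{i=2}^me_i\,\mathbb E\,\mathrm{tr}_c(y_0\Theta_iQ_i''),\qquad\Theta_i=\sum_{c'}(\mathrm{tr}_{c'}Q_i')\,\Pi_{c'}.$$

By Eq. (B2), replacing $\Theta_i$ by its mean costs at most $Cm\varepsilon_N$ in each term.

Unless $i=m$ and $e_m=-1$, both $Q_i'$ and $Q_i''$ are reduced words of length between $1$ and $m-1$. The remaining term is then at most $\delta_{m-1}^2$.

In the exceptional case, the outer factors $W$ and $W^\dagger$ cancel in $\mathrm{tr}_{c'}Q_m'$. What is left is a reduced word of length $m-2$, or the centered matrix $y_1$ if $m=2$. That term is at most $\delta_{m-1}$. Altogether,

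$$\delta_m\le\delta_{m-1}+m\,\delta_{m-1}^2+Cm^2\varepsilon_N.$$

Induction gives $\delta_m\le2Cm^3\varepsilon_N$ as long as $4Cm^5\varepsilon_N\le1$. Together with Eq. (B2), this proves Eq. (B1) in that range. Outside that range, Eq. (B1) follows from $\|X\|\le1$.
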